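\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}

\title{A Master Teapot for the Eigenvalues of the Thurston Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closure of the set of eigenvalues of the Thurston operator for critically periodic unicritical polynomials of a given degree $D$, a problem left open by Buff, Epstein and Koch. The eigenvalues accumulate exactly on a round annulus together with the zeros of a family of power series attached to backward orbits of the critical point. This accumulation set is connected, and for $D=2$ it is not an annulus. We also show that for most polynomials of large period the eigenvalues equidistribute on the circle of radius $1/D$. The description comes from adapting the concatenation argument behind persistence in Master Teapots.
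\end{abstract}

\maketitle

\section{Introduction}

The \emph{Thurston operator} of a postcritically finite rational map $f$ is the pushforward $f_*$, acting on the meromorphic quadratic differentials whose poles are simple and lie in the postcritical set. It is the transpose of the derivative of Thurston's pullback map at its fixed point \cite{DH93}. Its eigenvalues are therefore the rates at which Thurston's algorithm converges to $f$.

Fix $D\ge 2$, let $f_c(z):=z^D+c$, and let $\M_D$ be the connectedness locus of this family. We call $c$ a \emph{center} if $0$ is periodic under $f_c$. Write $\Sigma_c$ for the set of eigenvalues of the Thurston operator of $f_c$, and $\Sigma(D)$ for the union of the sets $\Sigma_c$ over all centers. Buff, Epstein and Koch \cite{BEK} proved that each $\lambda\in\Sigma(D)$ satisfies $\frac1{4D}<|\lambda|<1$ and that $D\lambda$ is an algebraic unit. They also showed that $\overline{\Sigma(D)}$ contains the annulus $\{r_D\le|\lambda|\le1\}$, where
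$$r_D:=\frac1{2D}\quad(D\text{ even}),\qquad r_D:=\frac1{2D\cos\frac{\pi}{2D}}\quad(D\text{ odd}).$$
These results leave open what the closure of $\Sigma(D)$ is, and how the eigenvalues are distributed in it. For later work on these eigenvalues, see \cite{Le} on Koch's endomorphisms and \cite{BK} on quadratic rational maps.

A different collection of eigenvalues, those of Markov transition matrices, gives rise to W.~Thurston's \emph{Master Teapot} \cite{Thu}, \cite{Tio}. Its geometry was explained by Bray, Davis, Lindsey and Wu \cite{BDLW} for real maps, and by Lindsey, Tiozzo and Wu \cite{LTW} for principal veins. Their key idea is that a long critical itinerary has two ends that can be prescribed independently. The prefix fixes the parameter, while the suffix fixes the eigenvalues inside the unit circle.

In this paper we carry that idea over to the Thurston operator. The coefficients of the characteristic polynomial are now derivatives along the critical orbit, and are no longer determined by a symbolic word. As a result, the role of the unit circle is played by an annulus of Lyapunov exponents, and the concatenation is performed by Montel's theorem.

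\subsection{The accumulation set}

\begin{definition}
The \emph{teapot} $\Upsilon_D$ is the set of limits of sequences $(\lambda_n,c_n)$, where the $c_n$ are pairwise distinct centers and $\lambda_n\in\Sigma_{c_n}$. The \emph{accumulation set} $\A_D$ is the projection of $\Upsilon_D$ to the first coordinate.
\end{definition}

Both sets are compact, and $\overline{\Sigma(D)}=\Sigma(D)\cup\A_D$. A \emph{backward orbit} for $c$ is a sequence $w=(w_j)_{j\ge1}$ with $f_c(w_1)=0$ and $f_c(w_{j+1})=w_j$. Its \emph{backward series} is
$$B_{c,w}(\lambda):=1+\sum_{k\ge1}f_c'(w_1)\cdots f_c'(w_k)\,\lambda^k .$$
Finally, set
$$\kappa_D:=\sup\left\{|(f_c^p)'(z)|^{1/p}\ :\ c\in\M_D,\ p\ge1,\ f_c^p(z)=z\right\}.$$
We will see that for $c\in\M_D$ every backward series converges in the disk $\Delta_D:=\{|\lambda|<1/\kappa_D\}$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $D\ge2$.
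\begin{enumerate}
\item For $c\in\partial\M_D$ and $\lambda\in\Delta_D$, the point $(\lambda,c)$ lies in $\Upsilon_D$ if and only if $B_{c,w}(\lambda)=0$ for some backward orbit $w$ for $c$.
\item The accumulation set is
$$\A_D=\left\{\tfrac1{\kappa_D}\le|\lambda|\le1\right\}\cup\left\{\lambda\in\Delta_D: B_{c,w}(\lambda)=0\text{ for some }c\in\partial\M_D\text{ and some }w\right\}.$$
\end{enumerate}
\end{theorem}

Part (1) is the analogue of persistence: the slice of the teapot over one parameter contains the roots coming from \emph{all} suffixes available at that parameter.

\begin{theorem}\label{T:conn}
The set $\A_D$ is connected. In particular, it is the set of non-isolated points of $\overline{\Sigma(D)}$.
\end{theorem}

\subsection{The inner edge}

In every degree, the accumulation set is strictly larger than the annulus found in \cite{BEK}, and the lower bound $\frac1{4D}$ can be improved.

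\begin{theorem}\label{T:edge}
Let $D\ge2$.
\begin{enumerate}
\item If $D$ is even, then $\kappa_D=2D$, and $\A_D$ meets the interval $(0,\frac1{2D})$.
\item If $D$ is odd, then $2D\cos\frac\pi{2D}<\kappa_D<2D$.
\item Every $\lambda\in\Sigma(D)$ satisfies $|\lambda|>\dfrac1{(2+2^{1/D})D}$.
\end{enumerate}
\end{theorem}

For quadratic polynomials we locate a tip of the set exactly.

\begin{theorem}\label{T:quad}
Let $\lambda_0=0.1844\ldots$ be the solution in $(0,\frac14)$ of
$$\sum_{k\ge1}\frac{(2\lambda_0)^k}{\sin(3\pi/2^{k+1})}=1 .$$
Then $\lambda_0$ is the smallest positive element of $\overline{\Sigma(2)}$, and it is an isolated point of $\overline{\Sigma(2)}\cap\{|\lambda|\le\lambda_0\}$. In particular, neither $\overline{\Sigma(2)}$ nor $\A_2$ is a round annulus.
\end{theorem}

\begin{remark}
We expect that $\lambda_0$ is the infimum of $|\lambda|$ over all of $\Sigma(2)$, but we do not prove this. We also give no closed form for $\kappa_D$ when $D$ is odd, and we do not decide whether $\overline{\Sigma(D)}$ has isolated points.
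\end{remark}

\subsection{Equidistribution}

Although the eigenvalues are dense in an annulus, almost all of them lie near one circle. Let $C_m$ be the set of centers of exact period $m\ge3$. For $c\in C_m$, let $\rho_c$ be the probability measure that gives equal weight to the $m-2$ eigenvalues, counted with multiplicity.

\begin{theorem}\label{T:equi}
Let $\mathcal U$ be a weak neighborhood of the uniform probability measure on $\{|\lambda|=1/D\}$. Then the proportion of $c\in C_m$ with $\rho_c\in\mathcal U$ tends to $1$ as $m\to\infty$.
\end{theorem}

\subsection*{Structure of the paper}
Section \ref{S:back} contains background and the formula for the characteristic polynomial. In Section \ref{S:suffix} we prescribe suffixes and prove the first part of Theorem \ref{T:main}. In Section \ref{S:annulus} we fill in the annulus, which gives the second part. Theorem \ref{T:conn} is proved in Section \ref{S:conn}, Theorems \ref{T:edge} and \ref{T:quad} in Section \ref{S:edge}, and Theorem \ref{T:equi} in Section \ref{S:equi}.

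\section{Background}\label{S:back}

\subsection{Multibrot sets}

We use the following standard facts \cite{DH84}, \cite{EMS}. The set $\M_D$ is compact, connected and full, and has logarithmic capacity $1$. Thus $\widehat\C\setminus\M_D$ and all components of the interior of $\M_D$ are topological disks. Centers lie in the interior, and each interior component contains at most one of them. Hence any limit of pairwise distinct centers lies in $\partial\M_D$.

An open topological disk in a compact surface has connected boundary, since the boundary is a nested intersection of closures of annuli. In particular, $\partial\M_D$ is connected.

Let $K_c$ be the filled Julia set, and let $R(c)\ge1$ be the solution of $R^D-R=|c|$. Points with $|z|>R(c)$ escape. If $c\in\M_D$, then $c\in K_c$, so $R^D-R=|c|\le R$. Therefore
\begin{equation}\label{E:R}
|z|\le R(c)\ \text{ for } z\in K_c,\qquad |c|^{D-1}\le R(c)^{D-1}\le2\qquad(c\in\M_D).
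\end{equation}
In particular $|f_c'|\le2D$ on $K_c$, and $\kappa_D\le2D$.

\subsubsection{Fixed points}
A point $z$ is fixed by $f_c$ exactly when $c=q(z):=z-z^D$. Its multiplier is then $Du$ with $u:=z^{D-1}$, and
\begin{equation}\label{E:fix}
f_c^2(0)-z=z^D\left((1-u)^D-1\right).
\end{equation}
Put $u_*:=2$ for even $D$ and $u_*:=1+e^{i\pi/D}$ for odd $D$. Choose $z_*$ with $z_*^{D-1}=u_*$, and let $c_*:=q(z_*)$. By \eqref{E:fix} we have $f_{c_*}^2(0)=z_*$, so $c_*\in\M_D$. Consequently
\begin{equation}\label{E:kappa}
D<1/r_D=D|u_*|\le\kappa_D\le2D .
\end{equation}

\subsubsection{The leftmost real parameter}\label{sss:left}
Let $c_-:=\min(\M_D\cap\mathbb R)$. This is a negative number and lies in $\partial\M_D$. The point $R_-:=R(c_-)$ is fixed by $f_{c_-}$, with multiplier $\mu_-:=DR_-^{D-1}\le\kappa_D$. By \eqref{E:R}, $|f_{c_-}'|\le\mu_-$ on $K_{c_-}$.

\subsection{The characteristic polynomial}

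Let $c$ be a center of period $m\ge2$, and put $\zeta_j:=f_c^j(0)$ for $j\in\mathbb Z/m$. Then $w^c:=(\zeta_{-j})_{j\ge1}$ is a backward orbit for $c$. Since $f_c'(\zeta_{-m})=0$, the series $B_c:=B_{c,w^c}$ is a polynomial of degree $m-1$.

The following formula is due to Buff, Epstein and Koch \cite{BEK}; the corresponding forward series appears in the work of Levin \cite{Lev}. We recall the proof.

\begin{proposition}\label{P:char}
The characteristic polynomial $\chi_c$ of the Thurston operator of $f_c$ satisfies
$$B_c(\lambda)=(1-D\lambda)\,\chi_c(\lambda)/\chi_c(0).$$
\end{proposition}

\begin{proof}
Write $f=f_c$. Let $V$ be the span of the differentials $\omega_j:=dz^2/(z-\zeta_j)$, $j\in\mathbb Z/m$. Then
$$f_*\omega_0=0,\qquad f_*\omega_j=\frac{\omega_{j+1}-\omega_1}{f'(\zeta_j)}\quad(j\ne0).$$
The first identity holds because the preimages of a point sum to zero. The second is the residue theorem for $y\mapsto 1/\big((y-\zeta_j)f'(y)(f(y)-z)\big)$.

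The Thurston operator is the restriction of $f_*$ to the subspace of those $\sum a_j\omega_j$ with at most a simple pole at infinity. This subspace is the common kernel of the independent functionals $\ell_0=\sum a_j$ and $\ell_1=\sum a_j\zeta_j$. The formulas above give $\ell_0\circ f_*=0$ and $\ell_1\circ f_*=\ell_1/D$. So the characteristic polynomial of $f_*$ on $V$ is $\lambda(\lambda-\frac1D)\chi_c(\lambda)$.

Now set $\delta_j:=f'(\zeta_1)\cdots f'(\zeta_j)$, with $\delta_0=1$. In the basis $e_j:=\omega_j/\delta_{j-1}$, $1\le j\le m-1$, of $V/\C\omega_0$, we have $f_*e_j=e_{j+1}-e_1/\delta_j$, where $e_m=0$. This is a companion matrix, so
$$(\lambda-\tfrac1D)\chi_c(\lambda)=\sum_{j=0}^{m-1}\lambda^{m-1-j}/\delta_j=B_c(\lambda)/\delta_{m-1}.$$
The normalization follows from $B_c(0)=1$.
\end{proof}

By \eqref{E:kappa}, $1/D\notin\Delta_D$. Hence the zeros of $B_c$ in $\Delta_D$ are exactly the points of $\Sigma_c\cap\Delta_D$. Also, $f_*$ does not increase the $L^1$ norm, so all eigenvalues have modulus at most $1$.

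\subsection{Zeros of polynomials}

We use the following consequence of the Erd\H os--Tur\'an inequality and Jensen's formula \cite{ET}, \cite{HN}.

\begin{lemma}\label{L:ET}
Let $P_n$ be polynomials of degree $d_n\to\infty$ with $P_n(0)=1$. Suppose that all coefficients have modulus at most $e^{o(d_n)}$, and that the leading coefficient has modulus at least $e^{-o(d_n)}$. Then the normalized counting measures of the zeros of $P_n$ converge weakly to the uniform measure on the unit circle.
\end{lemma}

\section{Suffixes and small eigenvalues}\label{S:suffix}

This section proves Theorem \ref{T:main}(1). We first show that the roots in $\Delta_D$ are governed by the end of the critical cycle, and then that this end can be chosen freely.

\subsection{Continuity of the backward series}

We need the following form of Katok's closing lemma \cite[Theorem 11.6.1]{PU}. If a rational map has an ergodic invariant probability measure with Lyapunov exponent $\chi>0$, then it has repelling cycles whose Lyapunov exponents tend to $\chi$.

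\begin{lemma}\label{L:growth}
For each $\kappa>\kappa_D$ there is a constant $C$ such that $|(f_c^k)'(z)|\le C\kappa^k$ for all $c\in\M_D$, $z\in K_c$ and $k\ge0$.
\end{lemma}

\begin{proof}
The set $\{(c,z):c\in\M_D,\ z\in K_c\}$ is compact and is invariant under $(c,z)\mapsto(c,f_c(z))$. The function $\log|f_c'(z)|$ is upper semicontinuous and bounded above on it.

If the lemma fails, there are arbitrarily long orbit segments on which this function has average at least $\log\kappa$. A limit of their empirical measures is an invariant measure with integral at least $\log\kappa$, and some ergodic component has the same property. This component is carried by a single $K_c$. The closing lemma then gives a cycle of $f_c$ with exponent greater than $\log\kappa_D$, which is impossible.
\end{proof}

For even $D$ the lemma also follows directly from \eqref{E:R} and \eqref{E:kappa}.

Let $\widehat\X$ be the space of pairs $(c,w)$ with $c\in\M_D$ and $w$ a backward orbit for $c$. It is compact in the product topology. Let $\X\subset\widehat\X$ be the closed subset where $c\in\partial\M_D$. The $k$th coefficient of $B_{c,w}$ is $(f_c^k)'(w_k)$, with $w_k\in K_c$. So Lemma \ref{L:growth} gives:

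\begin{corollary}\label{C:cont}
The map $(c,w)\mapsto B_{c,w}$ is continuous from $\widehat\X$ to the space of holomorphic functions on $\Delta_D$, with the topology of locally uniform convergence.
\end{corollary}

\subsection{Concatenation}

The next lemma is a classical application of Montel's theorem.

\begin{lemma}\label{L:montel}
Let $c_0\in\partial\M_D$, and let $y$ be holomorphic near $c_0$ with $y(c_0)\ne c_0$. Then every neighborhood of $c_0$ contains a parameter $c$ with $f_c^k(0)=y(c)$ for some $k\ge1$.
\end{lemma}

\begin{proof}
On a small disk $U$ about $c_0$, the function $y(c)-c$ does not vanish. So it has two holomorphic $D$th roots $y_1,y_2$ that are everywhere distinct, and $f_c(y_i(c))=y(c)$. If the conclusion fails on $U$, the functions $c\mapsto f_c^k(0)$ avoid $y_1$ and $y_2$, so they form a normal family. This is impossible, because they are bounded at $c_0$ and tend to infinity on $U\setminus\M_D$.
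\end{proof}

If $c_0$ is not a center and $w$ is a backward orbit for $c_0$, then no $w_j$ equals $0$ or $c_0$. So for each $n$, the points $w_1,\dots,w_n$ have holomorphic continuations $w_1(c),\dots,w_n(c)$ near $c_0$.

\begin{proposition}\label{P:suffix}
For every $(c_0,w)\in\X$ there are pairwise distinct centers $c_n$ such that $(c_n,w^{c_n})\to(c_0,w)$ in $\widehat\X$.
\end{proposition}

\begin{proof}
Fix $n$ and apply Lemma \ref{L:montel} to $y=w_n(\cdot)$. We obtain $c$ arbitrarily close to $c_0$ such that the critical orbit passes through $w_n(c)$. From there it visits $w_{n-1}(c),\dots,w_1(c)$ and returns to $0$. Thus $c$ is a center, and $w^c_j=w_j(c)$ for $j\le n$.

Let $c_n$ be such a parameter, so close to $c_0$ that $|c_n-c_0|<1/n$ and $|w_j(c_n)-w_j|<1/n$ for $j\le n$. Since $c_0$ is not a center, the $c_n$ can be taken pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
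Suppose $(\lambda_n,c_n)\to(\lambda,c)$, with $\lambda_n\in\Sigma_{c_n}$ and $\lambda\in\Delta_D$. Along a subsequence, $(c_n,w^{c_n})$ converges to some $(c,w)$. By Proposition \ref{P:char} and Corollary \ref{C:cont},
$$B_{c,w}(\lambda)=\lim B_{c_n}(\lambda_n)=0 .$$

Conversely, suppose $B_{c,w}(\lambda)=0$ with $(c,w)\in\X$ and $\lambda\in\Delta_D$. Take $c_n$ as in Proposition \ref{P:suffix}. Then $B_{c_n}\to B_{c,w}$ on $\Delta_D$, and the limit is not identically zero. By Hurwitz's theorem, $B_{c_n}$ has zeros $\lambda_n\to\lambda$, and these are eigenvalues.
\end{proof}

\section{The annulus}\label{S:annulus}

We now complete the proof of Theorem \ref{T:main}. Each repelling cycle over $\partial\M_D$ contributes a circle of limit points, and the radii of these circles fill an interval. The first step is essentially the mechanism by which the annulus of \cite{BEK} is obtained. We give the details, since they are needed again in Section \ref{S:edge}.

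\subsection{Centers that shadow a repelling cycle}\label{ss:shadow}

Let $b$ be a parameter such that $f_b^k(0)$ is a repelling periodic point, of period $p$. Let $z(c)$ be the continuation of this point and $\mu(c)$ its multiplier. For $c$ near $b$ there are univalent linearizing maps $\varphi_c$, defined on a neighborhood of a disk $\{|t|\le\eta\}$ and holomorphic in $c$, with
$$\varphi_c(0)=z(c),\qquad f_c^p\big(\varphi_c(t/\mu(c))\big)=\varphi_c(t).$$
Set $\tau(c):=\varphi_c^{-1}(f_c^k(0))$. Then $\tau(b)=0$. Moreover $\tau\not\equiv0$, because the polynomials $f_c^{k+p}(0)$ and $f_c^k(0)$ in $c$ have different degrees.

The iterated preimages of $0$ accumulate at the point $z(b)$ of the Julia set. So there are a backward orbit $w$ for $b$ and $l\ge1$ such that $w_l=\varphi_b(t_0)$ with $0<|t_0|<\eta$. Since $b$ is not a center, we can define $t(c):=\varphi_c^{-1}(w_l(c))$ near $b$. By Hurwitz's theorem, for large $n$ the equation
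\begin{equation}\label{E:cn}
\tau(c)=\mu(c)^{-n}\,t(c)
\end{equation}
has a solution $c_n$, with $c_n\to b$.

\begin{lemma}\label{L:shadow}
For large $n$, the parameter $c_n$ is a center of exact period $m_n=k+np+l$. There is a constant $C$ such that the coefficients $a_{n,j}$ of $B_{c_n}$ satisfy
$$C^{-1}\le|a_{n,j}|\,|\mu(c_n)|^{-j/p}\le C\qquad(0\le j<m_n).$$
\end{lemma}

\begin{proof}
Write $f,\varphi,\mu,t$ for the objects at the parameter $c_n$. At time $k+ip$, for $0\le i\le n$, the critical orbit is at $\varphi(\mu^{i-n}t)$. Hence at time $k+np$ it is at $w_l(c_n)$, and at time $m_n$ it is at $0$.

At the times $1,\dots,k-1$ and $k+np,\dots,m_n-1$, the orbit stays uniformly away from $0$, because it converges to finitely many nonzero points. The remaining times form $n$ blocks of length $p$. The product of $f'$ along the $i$th block is
$$\mu\,\frac{\varphi'(\mu^{i-n}t)}{\varphi'(\mu^{i-1-n}t)},$$
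and $|\varphi'|$ is uniformly bounded above and below. Since $|f'|\le2D$ along the orbit, each single factor in a block is also bounded below. In particular the period is exactly $m_n$.

The coefficient $a_{n,j}$ is the product of $f'$ over the last $j$ points of the cycle before its return to $0$. The products over complete blocks telescope, and only boundedly many other factors occur. This gives the estimate.
\end{proof}

\begin{proposition}\label{P:circle}
Suppose $c_0\in\partial\M_D$ has a repelling cycle of period $p$ and multiplier $\mu_0$. Then $\A_D$ contains the circle $|\lambda|=|\mu_0|^{-1/p}$.
\end{proposition}

\begin{proof}
Let $z(c)$ be the continuation of a point of the cycle. We have $z(c_0)\neq c_0$, since the only preimage of $c_0$ is the critical point. By Lemma \ref{L:montel} there are parameters $b$ arbitrarily close to $c_0$ with $f_b^k(0)=z(b)$ for some $k$.

For such a $b$, Lemma \ref{L:shadow} shows that the polynomials $\nu\mapsto B_{c_n}(\nu|\mu(c_n)|^{-1/p})$ satisfy the hypotheses of Lemma \ref{L:ET}. All zeros of $B_{c_n}$ but one are eigenvalues, so the circle of radius $|\mu(b)|^{-1/p}$ lies in $\A_D$. Now let $b\to c_0$ and use that $\A_D$ is closed.
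\end{proof}

\subsection{The range of exponents}

\begin{lemma}\label{L:range}
For each $s\in(1,\kappa_D)$, some $c\in\partial\M_D$ has a cycle whose period $p$ and multiplier $\mu$ satisfy $|\mu|^{1/p}=s$.
\end{lemma}

\begin{proof}
Let $s_p(c):=\max\{|(f_c^p)'(z)|^{1/p}:f_c^p(z)=z\}$. The numbers $(f_c^p)'(z)$ in question are the roots of a monic polynomial whose coefficients are polynomials in $c$. Hence $s_p$ is continuous and $\log s_p$ is subharmonic \cite[\S6.4]{Ran}. So the maximum $S_p$ of $s_p$ on $\M_D$ is attained on $\partial\M_D$. By definition, $\kappa_D=\sup_pS_p$.

Suppose first that $s\le S_1$. The critical points of $q(z)=z-z^D$ are the solutions of $Dz^{D-1}=1$. Their images are limits of parameters with an attracting fixed point, so they lie in $\M_D$. Thus $q^{-1}(\widehat\C\setminus\M_D)$ is a disk, and its boundary $q^{-1}(\partial\M_D)$ is connected.

This boundary contains the positive critical point $z_0$ of $q$. Indeed, for real $c>q(z_0)$ we have $f_c(x)>x$ for all $x\ge0$, so $c\notin\M_D$. The function $|Dz^{D-1}|$ therefore takes both values $1$ and $S_1$ on the connected set $q^{-1}(\partial\M_D)$. So it takes the value $s$.

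Suppose now that $s>S_1$, and choose $p$ with $S_p>s$. By \S\ref{sss:left},
$$s_p(c_-)\le\mu_-\le S_1<s .$$
Since $\partial\M_D$ is connected, $s_p$ takes the value $s$ on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
By Proposition \ref{P:circle} and Lemma \ref{L:range}, the closed set $\A_D$ contains $\{1/\kappa_D\le|\lambda|\le1\}$. It has no point of modulus greater than $1$. Since $\Upsilon_D\subset\C\times\partial\M_D$, part (1) identifies $\A_D\cap\Delta_D$.
\end{proof}

\section{Connectivity}\label{S:conn}

We prove Theorem \ref{T:conn} by counting zeros, in the spirit of Bousch \cite{Bou} and Odlyzko--Poonen \cite{OP}. The main point is that, although the backward orbits for one parameter form a Cantor set, monodromy joins them all together.

\begin{lemma}\label{L:X}
The space $\X$ is connected.
\end{lemma}

\begin{proof}
The space $\X$ is the inverse limit of the compact sets
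$$\X_n:=\{(c,z):c\in\partial\M_D,\ f_c^n(z)=0\},$$
so it suffices to show that each $\X_n$ is connected.

The polynomial $f_c^n(z)\in\C[c][z]$ is monic in $z$ and is congruent to $z^{D^n}$ modulo $c$. Its constant term is $c+O(c^2)$. By Eisenstein's criterion it is irreducible. Let $S$ be the corresponding compact connected Riemann surface, and $\pi\colon S\to\widehat\C$ the map given by $c$.

If $f_c^n$ has a multiple zero $z$, then $f_c^j(z)=0$ for some $j<n$, so $c$ is a center. Hence $\pi$ is branched only over centers and $\infty$, and $\pi^{-1}(\partial\M_D)$ is identified with $\X_n$. Each component of $\widehat\C\setminus\partial\M_D$ is a disk containing at most one branch value. So every component of $S\setminus\X_n$ is a disk, and has connected boundary.

Suppose $\X_n=E_1\sqcup E_2$ with both sets closed. Let $F_i$ be the union of $E_i$ and the components of $S\setminus\X_n$ whose boundary lies in $E_i$. Then $S=F_1\sqcup F_2$. Each $F_i$ is open: a connected neighborhood of a point of $E_1$ that avoids $E_2$ can only meet components with boundary in $E_1$, and symmetrically. As $S$ is connected, one of the $E_i$ is empty.
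\end{proof}

\begin{lemma}\label{L:EK}
There is $(c,w)\in\X$ such that $B_{c,w}$ has no zero in $\Delta_D$.
\end{lemma}

\begin{proof}
We use the Enestr\"om--Kakeya argument. Take $c=c_-$ as in \S\ref{sss:left}, and let $w$ be the positive backward orbit: $w_1=|c|^{1/D}$ and $w_{j+1}=(w_j+|c|)^{1/D}$. The coefficients $a_k$ of $B_{c,w}$ satisfy $0<a_k\le\mu_-a_{k-1}$. Hence
$$(1-\mu_-\lambda)B_{c,w}(\lambda)=1-\sum_{k\ge1}e_k\lambda^k,\qquad e_k:=\mu_-a_{k-1}-a_k\ge0 .$$
By telescoping, $\sum_k e_k\mu_-^{-k}\le1$. So there is no zero with $|\lambda|<1/\mu_-$, and this disk contains $\Delta_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conn}]
Suppose $\A_D=A_1\sqcup A_2$ with both sets compact and the annulus contained in $A_1$. Choose an open set $U\supset A_2$ with $\overline U\subset\Delta_D\setminus A_1$. By Theorem \ref{T:main}, no $B_{c,w}$ with $(c,w)\in\X$ vanishes on $\partial U$.

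By Corollary \ref{C:cont} and Rouch\'e's theorem, the number of zeros of $B_{c,w}$ in $U$ is locally constant on $\X$. It is constant by Lemma \ref{L:X}, and it is zero by Lemma \ref{L:EK}. Theorem \ref{T:main} now gives $A_2=\emptyset$.

It follows that $\A_D$ has no isolated points. Conversely, each $\Sigma_c$ is finite, so every non-isolated point of $\overline{\Sigma(D)}$ lies in $\A_D$.
\end{proof}

\section{The inner edge}\label{S:edge}

\subsection{Arbitrary degree}

\begin{proof}[Proof of Theorem \ref{T:edge}]
(1) The equality $\kappa_D=2D$ follows from \eqref{E:kappa}. Let $R=2^{1/(D-1)}$ and $c=q(R)=-R$. This parameter lies in $\M_D$ by \eqref{E:fix}. It has maximal modulus by \eqref{E:R}, so it lies in $\partial\M_D$.

Take $w_1=-R^{1/D}$, and $w_{j+1}=(w_j+R)^{1/D}>0$ for $j\ge1$. The $w_j$ converge exponentially fast to the fixed point $R$, whose multiplier is $2D$. So all coefficients $a_k$ with $k\ge1$ are negative, and $a_k/(2D)^k$ has a negative limit. Hence $B_{c,w}$ decreases from $1$ to $-\infty$ on $[0,\frac1{2D})$. Its zero lies in $\A_D$ by Theorem \ref{T:main}.

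(2) Suppose $c\in\M_D$ and $R(c)^{D-1}=2$. Then $|c|=R(c)$, and the bound $|f_c(c)|\le|c|$ forces $c^{D-1}=-2$. As $D$ is odd, we get $f_c(c)=-c$ and $f_c(-c)=3c$, contradicting \eqref{E:R}. By compactness, $\max_{\M_D}R(c)^{D-1}<2$, so $\kappa_D<2D$.

For the lower bound we use that $\M_D$ spirals at $c_*$, as in Tan Lei's similarity theorem \cite{Tan}. Apply \S\ref{ss:shadow} with $b=c_*$, $k=2$ and $p=1$, and put $\mu_*:=\mu(c_*)=Du_*$. Since $q'(z_*)=1-\mu_*\ne0$, both $z(c)$ and $\mu(c)=Dz(c)^{D-1}$ are local coordinates at $c_*$. By \eqref{E:fix}, $\tau$ has a simple zero at $c_*$.

Equation \eqref{E:cn} now shows that $c_n-c_*$ is exponentially small. Thus $(\mu(c_n)/\mu_*)^n\to1$, and using \eqref{E:cn} again we find
$$\mu(c_n)/\mu_*=1+E\mu_*^{-n}(1+o(1))$$
for a constant $E\ne0$. The argument of $\mu_*$ is $\frac\pi{2D}$, so for infinitely many $n$ the argument of $E\mu_*^{-n}$ lies in $[-\frac\pi4,\frac\pi4]$. For large such $n$ we have $|\mu(c_n)|>|\mu_*|=2D\cos\frac\pi{2D}$, and $c_n\in\M_D$.

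(3) For a center $c$ and $w=w^c$, \eqref{E:R} gives $|w_1|^{D-1}=|c|^{(D-1)/D}\le2^{1/D}$ and $|w_j|^{D-1}\le2$ for all $j$. Suppose $0<x:=D|\lambda|\le1/(2+2^{1/D})$. Since $B_c$ is a finite sum,
$$|B_c(\lambda)-1|<\frac{2^{1/D}x}{1-2x}\le1 .$$
So $B_c(\lambda)\neq0$, and also $B_c(0)=1$.
\end{proof}

\subsection{Quadratic polynomials}

Let $D=2$ and write $\nu=2\lambda$, so that $B_{c,w}=1+\sum_{k\ge1}w_1\cdots w_k\,\nu^k$. The backward orbit for $c=-2$ used in the proof of Theorem \ref{T:edge}(1) is $w_j^*=2\cos(3\pi/2^{j+1})$. It satisfies
$$w_1^*\cdots w_k^*=-1/\sin(3\pi/2^{k+1}).$$
So its zero is $\nu_0:=2\lambda_0$, and $\lambda_0\in\A_2$.

We have $\nu_0<0.369$. Indeed, at $\nu=0.369$ the first four terms of $\sum\nu^k/\sin(3\pi/2^{k+1})$ add up to more than $0.8235$. By $\sin x\le x$, the remaining terms add up to more than $0.1772$.

\begin{lemma}\label{L:quad}
Let $(c,w)\in\widehat\X$, and suppose $B_{c,w}(\nu/2)=0$ with $|\nu|\le\nu_0$.
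\begin{enumerate}
\item If $\re w_1\le0$, then $\nu=\nu_0$.
\item If $\re w_1\ge0$, then $\nu$ is not a positive real number.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=|c|\le2$, $s_j=|w_j|$ and $s_j^*=|w_j^*|$. We have $w_1^2=-c$ and $w_2^2=w_1(1+w_1)$. Also $s_{j+1}^2\le r+s_j$ and $s_j\le R(c)$. Since $|c^2+c|\le2$,
\begin{equation}\label{E:lemn}
|1+w_1|^2\,|1-w_1|^2=(1+r)^2-4(\re w_1)^2=|1+c|^2\le4/r^2\qquad(r>0).
\end{equation}

(1) The vanishing of $B_{c,w}$ implies
\begin{equation}\label{E:tri}
1\le\sum_{k\ge1}s_1\cdots s_k\,|\nu|^k .
\end{equation}
If $r\le1.15$, then $s_1\le1.073$, $s_2\le1.491$ and $R(c)\le1.684$. The sum is then at most
$$0.369\cdot1.073\left(1+\frac{0.369\cdot1.491}{1-0.369\cdot1.684}\right)<0.98,$$
which is impossible. So $r\in[1.15,2]$.

Let $\gamma:=(s_1^*s_2^*)^4=24-16\sqrt2$ and $A:=|1+w_1|^2$. Then $A\le1+r$ and $|1-w_1|^2=2+2r-A$. We claim that $A\le\gamma/r^3$. The function $x(2+2r-x)$ is increasing on $[0,1+r]$. So if the claim fails, \eqref{E:lemn} gives $\frac4{r^2}>\frac\gamma{r^3}\big(2+2r-\frac\gamma{r^3}\big)$, that is,
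$$\psi(r):=2\gamma-(4-2\gamma)r-\gamma^2/r^3<0 .$$
But $\psi$ is concave, with $\psi(1.15)>0.06$ and $\psi(2)=0$. This proves the claim.

Since $(s_1s_2)^4=r^3A$, we get $s_1s_2\le s_1^*s_2^*$. Next,
$$s_3^2\le r+s_2\le r+\gamma^{1/4}/\sqrt r\le2+s_2^*=(s_3^*)^2,$$
because $r+\gamma^{1/4}/\sqrt r$ is increasing on $[1.15,2]$. By induction, $s_j\le s_j^*$ for all $j\ge3$. Together with $s_1\le s_1^*$, this gives $s_1\cdots s_k\le s_1^*\cdots s_k^*$ for all $k$.

The right side of \eqref{E:tri} is therefore at most $1$, and equality holds throughout. This forces $|\nu|=\nu_0$ and $r=2$, hence $c=-2$ and $w_1=-\sqrt2$. It also forces every term $w_1\cdots w_k\nu^k$ to be negative. Taking $k=1$ gives $\nu=\nu_0$.

(2) Suppose $0<\nu\le0.369$. The equation $B_{c,w}(\nu/2)=0$ gives
\begin{equation}\label{E:pos}
1+\nu\re w_1\le|1+\nu w_1|\le\frac{\nu^2\sqrt r\,\sqrt{r+\sqrt r}}{1-\nu R(c)} .
\end{equation}
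If $r\le1.6$, then $R(c)<1.861$ and the right side is less than $0.94$, a contradiction.

If $r\ge1.6$, then \eqref{E:lemn} gives $\re w_1>1.1$. Dividing \eqref{E:pos} by $\nu$, we obtain
$$\frac1\nu+1.1<\frac{2.614\,\nu}{1-2\nu}.$$
For $\nu\le0.369$ the left side exceeds $3.8$ and the right side is less than $3.7$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quad}]
By Proposition \ref{P:char} and Theorem \ref{T:main}, each point of $\overline{\Sigma(2)}$ of modulus less than $\frac14$ is a zero of some $B_{c,w}$ with $(c,w)\in\widehat\X$. By Lemma \ref{L:quad}, none of these points lies in $(0,\lambda_0)$.

Suppose that points $\lambda_n\ne\lambda_0$ of $\overline{\Sigma(2)}$ satisfy $|\lambda_n|\le\lambda_0$ and $\lambda_n\to\lambda_0$. By Lemma \ref{L:quad}(1), the corresponding backward orbits have $\re w_1>0$. Passing to a limit with Corollary \ref{C:cont}, we find $(c,w)\in\widehat\X$ with $\re w_1\ge0$ and $B_{c,w}(\lambda_0)=0$. This contradicts Lemma \ref{L:quad}(2).

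Hence $\overline{\Sigma(2)}$ and $\A_2$ both contain $\lambda_0$, but not the circle $|\lambda|=\lambda_0$.
\end{proof}

\section{Equidistribution}\label{S:equi}

We prove Theorem \ref{T:equi} by checking the hypotheses of Lemma \ref{L:ET} for most centers. Potential theory bounds all coefficients from above, and integrality bounds the leading coefficient from below.

Let $p_j(c):=f_c^j(0)$, a monic integer polynomial of degree $D^{j-1}$. Define
$$L_n(c):=\log|p_1(c)\cdots p_n(c)|,\qquad u_m(c):=\max_{1\le i\le m}\log\Big|\prod_{j=i}^{m-1}p_j(c)\Big| ,$$
where the empty product is $1$. Thus $u_m\ge\max(0,L_{m-1})$. For $c\in C_m$, the coefficients of $\nu\mapsto B_c(\nu/D)$ have modulus at most $e^{(D-1)u_m(c)}$. The leading one has modulus $e^{(D-1)L_{m-1}(c)}$.

Since $p_m'\equiv1\pmod D$ and the roots of $p_m$ are algebraic integers, these roots are simple; this is Gleason's argument. Hence $\#C_m=(1+o(1))D^{m-1}$.

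Let $g$ be the Green function of $\M_D$, and $\omega$ its harmonic measure with respect to infinity. Then $g(y)=\int\log|y-c|\,d\omega(c)$. We use the following theorem of Graczyk and \'Swi\k atek \cite{GS}: for $\omega$-almost every $c$,
$$\lim_{n\to\infty}\frac1n\log|(f_c^n)'(c)|=\log D .$$
Equivalently, $L_n(c)=o(n)$ for $\omega$-almost every $c$.

\begin{lemma}\label{L:avg}
The average of $u_m$ over $C_m$ is $o(m)$.
\end{lemma}

\begin{proof}
The function $u_m$ is continuous and subharmonic. For large $|c|$ it equals $\log|p_1\cdots p_{m-1}|$, and this product is monic of degree $N\le D^{m-1}$. Hence $u_m(c)=\int\log|c-y|\,d\sigma(y)$ for a compactly supported positive measure $\sigma$ of mass $N$.

By \eqref{E:R}, $|p_m|\le2$ on $\M_D$. The maximum principle then gives $\log|p_m|\le D^{m-1}g+\log2$ on $\C$. Since $u_m\ge0$, Fubini's theorem yields
$$\sum_{c\in C_m}u_m(c)\le\sum_{p_m(c)=0}u_m(c)=\int\log|p_m|\,d\sigma\le D^{m-1}\Big(\int u_m\,d\omega+\log2\Big).$$
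For $\omega$-almost every $c$ we have $u_m(c)\le2\max_{n<m}|L_n(c)|=o(m)$. Moreover $0\le u_m\le m\log2$ on $\M_D$. By dominated convergence, $\int u_m\,d\omega=o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equi}]
The set $C_m$ is a Galois-invariant set of algebraic integers, and $p_1\cdots p_{m-1}$ does not vanish on it. So the product of the values of this polynomial over $C_m$ is a nonzero integer. This means that $\sum_{c\in C_m}L_{m-1}(c)\ge0$.

Let $h_m:=2u_m-L_{m-1}$. Then $h_m\ge u_m\ge0$ and $h_m\ge-L_{m-1}$. By Lemma \ref{L:avg}, the average of $h_m$ over $C_m$ is at most $\varepsilon_m^2m$, for some positive $\varepsilon_m\to0$. By Markov's inequality, the set
$$G_m:=\{c\in C_m:h_m(c)\le\varepsilon_mm\}$$
has proportion at least $1-\varepsilon_m$ in $C_m$.

For any choice of $c_m\in G_m$, the polynomials $B_{c_m}(\nu/D)$ satisfy the hypotheses of Lemma \ref{L:ET}. By Proposition \ref{P:char}, $\rho_{c_m}$ converges to the uniform measure on $\{|\lambda|=1/D\}$. As the choice was arbitrary, $\rho_c\in\mathcal U$ for all $c\in G_m$ once $m$ is large.
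\end{proof}

\begin{thebibliography}{BDLW21}

\bibitem[BDLW21]{BDLW}
H. Bray, D. Davis, K. Lindsey, and C. Wu.
The shape of Thurston's Master Teapot.
\emph{Adv. Math.}, 377:107481, 2021.

\bibitem[BEK20]{BEK}
X. Buff, A. Epstein, and S. Koch.
Eigenvalues of the Thurston operator.
\emph{J. Topol.}, 13(3):969--1002, 2020.

\bibitem[BK26]{BK}
A. Bennett and H. Krieger.
Independence of Thurston eigenvalues and Lyapunov exponents for quadratic rational maps.
Preprint, arXiv:2611.34186, 2026.

\bibitem[Bou88]{Bou}
T. Bousch.
Paires de similitudes.
Preprint, 1988.

\bibitem[DH84]{DH84}
A. Douady and J. Hubbard.
\emph{\'Etude dynamique des polyn\^omes complexes}.
Publ. Math. d'Orsay, 1984--1985.

\bibitem[DH93]{DH93}
A. Douady and J. Hubbard.
A proof of Thurston's topological characterization of rational functions.
\emph{Acta Math.}, 171(2):263--297, 1993.

\bibitem[EMS16]{EMS}
D. Eberlein, S. Mukherjee, and D. Schleicher.
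Rational parameter rays of the Multibrot sets.
In \emph{Dynamical Systems, Number Theory and Applications}. World Scientific, 2016.

\bibitem[ET50]{ET}
P. Erd\H os and P. Tur\'an.
On the distribution of roots of polynomials.
\emph{Ann. of Math.}, 51:105--119, 1950.

\bibitem[G\'S15]{GS}
J. Graczyk and G. \'Swi\k atek.
Lyapunov exponent and harmonic measure on the boundary of the connectedness locus.
\emph{Int. Math. Res. Not. IMRN}, (16):7357--7364, 2015.

\bibitem[HN08]{HN}
C. Hughes and A. Nikeghbali.
The zeros of random polynomials cluster uniformly near the unit circle.
\emph{Compos. Math.}, 144:734--746, 2008.

\bibitem[Le21]{Le}
V. T. Le.
Fixed points of Koch's maps.
arXiv:2110.09340, 2021.

\bibitem[Lev02]{Lev}
G. Levin.
On an analytic approach to the Fatou conjecture.
\emph{Fund. Math.}, 171:177--196, 2002.

\bibitem[LTW21]{LTW}
K. Lindsey, G. Tiozzo, and C. Wu.
Master Teapots and entropy algorithms for the Mandelbrot set.
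arXiv:2112.14590, 2021.

\bibitem[OP93]{OP}
A. Odlyzko and B. Poonen.
Zeros of polynomials with $0,1$ coefficients.
\emph{Enseign. Math.}, 39:317--348, 1993.

\bibitem[PU10]{PU}
F. Przytycki and M. Urba\'nski.
\emph{Conformal Fractals: Ergodic Theory Methods}.
Cambridge University Press, 2010.

\bibitem[Ran95]{Ran}
T. Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem[Tan90]{Tan}
Tan Lei.
Similarity between the Mandelbrot set and Julia sets.
\emph{Comm. Math. Phys.}, 134:587--617, 1990.

\bibitem[Thu14]{Thu}
W. Thurston.
Entropy in dimension one.
In \emph{Frontiers in Complex Dynamics}, pages 339--384. Princeton University Press, 2014.

\bibitem[Tio20]{Tio}
G. Tiozzo.
Galois conjugates of entropies of real unimodal maps.
\emph{Int. Math. Res. Not. IMRN}, 2020:607--640, 2020.

\end{thebibliography}

\end{document}
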